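\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{A Short Proof of Tightness for the Cover Time\\ of Wired Planar Domains}
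\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louidor and Saglietti proved that for the random walk on a lattice domain of scale $N$ with wired boundary, the square root of the cover time per vertex stays within $O(1)$ of $\frac{1}{\sqrt\pi}\log N-\frac{1}{4\sqrt\pi}\log\log N$. We give a short proof of this theorem, valid for every bounded open set. For the upper bound we show that excursions from the boundary cover any set at least as well as a loop soup does, which reduces the problem to the maximum of the Gaussian free field. For the lower bound we record local time along the level lines of the Green function. This attaches to each vertex an exact Bessel process, and these processes are exactly independent below the scale at which the vertices separate.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and results}

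\subsection{Setup and main result}
Let $\rmD\subset\bbR^2$ be a bounded open set with $0\in\rmD$. For $N>1$ put
\begin{equation}
\rmD_N:=\big\{x\in\bbZ^2:\ \rmd(x/N,\rmD^{\mathrm c})>1/N\big\}\,,
\end{equation}
where $\rmd$ is Euclidean distance. The wired graph $\wh\rmD_N$ has vertex set $\rmD_N\cup\{\partial\}$. It arises from the lattice by gluing the outer boundary $\partial\rmD_N$ into the one vertex $\partial$, with parallel edges kept. Let $X$ be the continuous time random walk on $\wh\rmD_N$ which starts at $\partial$ and crosses each incident edge at rate $1$. Its \emph{cover time} $\bfT_N$ is the first time at which no vertex remains unvisited. We prove the following theorem of Louidor and Saglietti~\cite[Theorem~A]{LS24}.

\begin{mainthm}\label{t:A}
Define $\bft_N$ by
\begin{equation}
\sqrt{\bft_N}=\frac1{\sqrt\pi}\log N-\frac1{4\sqrt\pi}\log\log N\,.
\end{equation}
Then, for any $N_0>1$, the family
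\begin{equation}
\bigg(\sqrt{\frac{\bfT_N}{|\wh\rmD_N|}}-\sqrt{\bft_N}\ :\ N\ge N_0\bigg)
\end{equation}
is tight.
\end{mainthm}

The number $N_0$ is there only because $\log\log N$ diverges as a real $N$ decreases to $1$. In~\cite{LS24} the set $\rmD$ is also assumed to be connected and to have a rectifiable boundary. Neither assumption is needed here.

Besides classical facts on random walk and Brownian motion, and two isomorphism identities, the proof has one input: the theorem of Bramson and Zeitouni~\cite{BZ12} on the maximum of the discrete Gaussian free field (DGFF) in a box. We use only its upper bound. No result of~\cite{LS24}, or any other result on cover times, is used.

\subsection{Context and historical background}
For the two-dimensional torus, the leading order of the cover time was found by Dembo, Peres, Rosen and Zeitouni~\cite{DPRZ}, and tightness of its centered square root was conjectured in~\cite{BZ09}. Ding, Lee and Peres~\cite{DLP} brought the DGFF into the subject, and Ding~\cite{Ding} used it to locate the square root up to an error of order $\log\log N$. The coefficient of the second term was obtained by Belius and Kistler~\cite{BK} for Brownian motion and by Abe~\cite{Abe} for random walk. Belius, Rosen and Zeitouni~\cite{BRZ} proved tightness for Brownian motion on the sphere. On the binary tree, limit laws were established in~\cite{CLS,DRZ21}.

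The closest work is of course~\cite{LS24}. There the walk is stopped at the time suggested by the maximum of the DGFF. The vertices still unvisited are shown to form about $\sqrt{\log N}$ small and well separated clusters, which are then covered in a second phase. Most of the work goes into the clustering statement. It requires the fine structure of the extremes of the DGFF, a passage from local times to downcrossing counts, and a coupling of excursions. Louidor and Saglietti later developed this method into a limit law~\cite{LS26}. Two recent preprints give limit laws on the torus: Zhou~\cite{Zhou} builds on the same method for the random walk, while Dembo, Rosen and Zeitouni~\cite{DRZ26} treat Brownian motion by second moments, with continuity and decoupling estimates. These limit laws say more than Theorem~\ref{t:A}, and we do not recover them.

Several ideas below are borrowed. The division of time into two parts in the upper bound, and the lengths of these parts, come from~\cite{CLS,LS24}. The lower bound is a truncated second moment argument in the manner of Bramson~\cite{Bramson}, applied to a radial occupation profile as in~\cite{DPRZ,BK,BRZ}. Brownian motion on networks goes back to~\cite{BC}. It was connected to the DGFF by Lupu~\cite{Lupu} and applied to cover times by Zhai~\cite{Zhai}. Our barrier estimates pass from a Bessel process to Brownian motion by Girsanov's theorem, as in~\cite{KLZ}. Lemma~\ref{l:replace} is a replacement argument of a standard kind. The two steps which are new, to the best of our knowledge, are the comparison of excursions with loops (Lemma~\ref{l:loops} and Proposition~\ref{p:compare}) and the use of exactly independent hitting time profiles (Lemma~\ref{l:profiles}).

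\section{Top-level proof}\label{s:2}
We first reduce Theorem~\ref{t:A} to three statements, and then describe how each is proved.

\subsection{Notation}
Write $n:=\log N$ and
\begin{equation}
\gamma_n:=2n-\tfrac12\log n=2\sqrt{\pi}\sqrt{\bft_N}\,,\qquad m_n:=2n-\tfrac34\log n\,.
\end{equation}
From here on the edge rate of $X$ is $1/(2\pi)$, so that it leaves each vertex of $\rmD_N$ at rate $\lambda:=2/\pi$. This multiplies the cover time by $2\pi$, and Theorem~\ref{t:A} becomes the assertion that
\begin{equation}\label{e:goal}
\sqrt{2\bfT_N/|\wh\rmD_N|}-\gamma_n\quad\text{is tight.}
\end{equation}
Constants $c,C\in(0,\infty)$ depend at most on $\rmD$ and may vary from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. Unless stated otherwise, $N$ is assumed to be large.

\subsection{Time reparametrization}
Let $\bfL_u(x)$ be the time spent by $X$ at $x$ during $[0,u]$, and set
\begin{equation}
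S_t:=\inf\{u:\bfL_u(\partial)>t\}\,,\qquad L_t(x):=\bfL_{S_t}(x)\,,\qquad T_N:=\bfL_{\bfT_N}(\partial)\,.
\end{equation}
Thus $T_N$ is the cover time read on a clock that runs only while the walk is at $\partial$, and
\begin{equation}\label{e:clock}
\{T_N\le t\}=\{\bfT_N\le S_t\}=\{L_t(x)>0\text{ for all }x\in\rmD_N\}\,.
\end{equation}
The two clocks are related as follows.

\begin{prop}\label{p:time}
For all $t,z>0$,
\begin{equation}
\bbP\Big(\Big|\sqrt{2S_t/|\wh\rmD_N|}-\sqrt{2t}\Big|>z\Big)\le Cz^{-2}\,.
\end{equation}
\end{prop}

\subsection{Separation into upper and lower bounds}
The two tails of $T_N$ are treated by unrelated arguments.

\begin{thm}[Upper bound]\label{t:upper}
We have
\begin{equation}
\lim_{z\to\infty}\limsup_{N\to\infty}\bbP\big(\sqrt{2T_N}>\gamma_n+z\big)=0\,.
\end{equation}
\end{thm}

\begin{thm}[Lower bound]\label{t:lower}
For all $z\ge0$,
\begin{equation}
\limsup_{N\to\infty}\bbP\big(\sqrt{2T_N}\le\gamma_n-z\big)\le C\rme^{-z/12}\,.
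\end{equation}
\end{thm}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{t:A}]
Fix $z>0$ and let $t_\pm:=\frac12(\gamma_n\pm z)^2$. If $t_-<T_N\le t_+$, then $S_{t_-}<\bfT_N\le S_{t_+}$ by~\eqref{e:clock}. Proposition~\ref{p:time} therefore gives
\begin{equation}
\bbP\Big(\Big|\sqrt{2\bfT_N/|\wh\rmD_N|}-\gamma_n\Big|>2z\Big)\le\bbP\big(T_N\notin(t_-,t_+]\big)+Cz^{-2}\,.
\end{equation}
By Theorems~\ref{t:upper} and~\ref{t:lower}, the right-hand side vanishes as $N\to\infty$ and then $z\to\infty$. When $N$ ranges over a compact subset of $(1,\infty)$, only finitely many graphs occur and $\gamma_n$ is bounded. This proves~\eqref{e:goal}.
\end{proof}

\subsection{Overview of the rest of the proof}
The second Ray--Knight theorem says that adding the square of a DGFF to $2L_t$ produces the square of a DGFF shifted by $\sqrt{2t}$. The square of a DGFF is in turn the occupation field of a loop soup. So the excursions of the walk, \emph{helped by a loop soup}, cover $\rmD_N$ once $\sqrt{2t}$ exceeds $m_n+O(1)$, the height of the maximum of the field. We then trade the loops for more excursions. The soup visits a vertex with intensity $\frac12\log n+O(1)$, and excursions achieve this intensity in time $s=\frac12n\log n+O(n)$. Moreover, an excursion through a vertex returns to it stochastically more often than a loop does, so it is better at covering any set containing that vertex. This alone implies that the trade does not decrease the probability of covering $\rmD_N$. Since $\sqrt{m_n^2+2s}=\gamma_n+O(1)$, the upper bound follows. The geometry of the unvisited set plays no role.

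For the lower bound we extend the walk to a Brownian motion along the edges, and compose it with the Green function with pole at $x$. The result is a time-changed one-dimensional Brownian motion. By the first Ray--Knight theorem, the square roots of its local times at the moment $x$ is hit form a two-dimensional Bessel process $R_x$, whose time parameter is roughly the logarithm of the distance from $x$. Its final value is at most $\sqrt{2T_N}$. Knight's theorem shows that pieces of these processes coming from disjoint regions are independent, with no error term. The second moment computation is then as simple as on a tree. In this picture $\gamma_n$ is the analog of the maximal modulus of a planar branching Brownian motion~\cite{Mallein}.

\subsection*{Organization of the paper}
Section~\ref{s:3} states the known results and routine estimates we need, with proofs postponed to Appendix~\ref{s:A}. Sections~\ref{s:4}, \ref{s:5} and~\ref{s:6} prove Theorem~\ref{t:upper}, Theorem~\ref{t:lower} and Proposition~\ref{p:time}, respectively.

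\section{Preliminaries}\label{s:3}

\subsection{Random walk preliminaries}
Let $G(x,y)$ be the expected time spent at $y$ by the walk started at $x$ and killed at $\partial$. It is symmetric, and it is set to zero if either argument is $\partial$ or lies in $\partial\rmD_N$. Put $g_x:=G(x,x)$. Fix $\rho>0$ such that $\rmD$ contains the disc of radius $3\rho$ about the origin, and let
\begin{equation}
\Lambda:=\{x\in\bbZ^2:\|x\|\le\rho N\}\,.
\end{equation}

\begin{lem}\label{l:green}
There is an integer $c_0=c_0(\rmD)\ge1$ such that for all $x\in\rmD_N$ and $y\in\rmD_N\cup\partial\rmD_N$,
\begin{equation}
G(x,y)-n+\log(1+\|x-y\|)\le c_0\,.
\end{equation}
If $x\in\Lambda$, then the left-hand side is also at least $-c_0$.
\end{lem}

The \emph{cable graph} is obtained by replacing each edge of $\wh\rmD_N$ with an interval of length $\pi$. Let $\wt X$ be Brownian motion on it, started at $\partial$, and let $\wt L_u(y)$ be its local time at the vertex $y$, taken with respect to length. We use two standard facts (see~\cite[Section~2]{Lupu} and~\cite{FS}). First, $\wt X$ observed on the clock $\sum_y\wt L_u(y)$ is the walk $X$. In particular, if $\tau_x$ is the hitting time of $x$ by $\wt X$, we may take
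\begin{equation}\label{e:Tmax}
T_N=\max_{x\in\rmD_N}\wt L_{\tau_x}(\partial)\,.
\end{equation}
Second, let $\Delta$ be the generator of $X$, and let $f$ be a function on the vertices, extended linearly to the edges. Then It\^o's formula states that
\begin{equation}\label{e:ito}
f(\wt X_u)-f(\partial)-\sum_{y\in\wh\rmD_N}\Delta f(y)\,\wt L_u(y)\quad\text{is a continuous local martingale.}
\end{equation}

\subsection{Discrete Gaussian free field preliminaries}
The DGFF $h$ is the centered Gaussian field on $\rmD_N$ with covariance $G$. In this normalization, the theorem of Bramson and Zeitouni~\cite{BZ12} says that the maximum of the DGFF in a box of side $M\in\{2,4,8,\dots\}$, with zero boundary values, is tight around $2\log M-\frac34\log\log M$. It has the following consequence.

\begin{lem}\label{l:max}
We have $\lim_{z\to\infty}\limsup_{N\to\infty}\bbP(\max h\ge m_n+z)=0$.
\end{lem}

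The next result is due to Eisenbaum, Kaspi, Marcus, Rosen and Shi~\cite{EKMRS}.

\begin{thm}[Second Ray--Knight theorem]\label{t:iso}
If $h$ is independent of $L_t$, then the fields $2L_t+h^2$ and $(h+\sqrt{2t})^2$ on $\rmD_N$ have the same law.
\end{thm}

Taking expectations shows that $\bbE L_t(x)=t$.

A \emph{loop} is a nearest neighbor path $\omega=(\omega_0,\dots,\omega_k)$ in $\rmD_N$ with $k\ge2$ and $\omega_k=\omega_0$. Its visits are counted over the times $0,\dots,k-1$. The loop measure is the finite measure $\mu(\omega):=4^{-k}/k$, and the \emph{loop soup} is the Poisson process with intensity $\frac12\mu$. Let $V_x$ be the total number of visits to $x$ by the loops of the soup. Let $\Gamma_x$ be Gamma variables with shape $\frac12$ and rate $\lambda$, and let $\cE_{x,i}$ be exponential variables with rate $\lambda$, all independent of each other and of the soup. The following is due to Le Jan~\cite{LeJan}; the appendix recalls its short proof.

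\begin{thm}[Le Jan's isomorphism]\label{t:lejan}
The field $\big(\Gamma_x+\sum_{i=1}^{V_x}\cE_{x,i}\big)_{x\in\rmD_N}$ has the law of $\frac12h^2$.
\end{thm}

\subsection{Brownian motion and Bessel process preliminaries}
By a \emph{Bessel process} we always mean one of dimension two, that is, the modulus of a planar Brownian motion.

Let $\beta$ be a standard Brownian motion in $I=[a_-,a_+]$, reflected at both ends and started at $a_+$. Let $\ell_u(a)$, $a\in I$, be its jointly continuous occupation density. Then
\begin{equation}\label{e:skor}
\beta_u=a_++W_u+\tfrac12\ell_u(a_-)-\tfrac12\ell_u(a_+)
\end{equation}
for a Brownian motion $W$. This is Skorokhod's equation on $I$: the last two terms keep the path in $I$, and each grows only when the path is at the corresponding endpoint. The equation has a unique solution for every continuous driving path. Hence $\beta$ is a function of $W$, and the solution map commutes with continuous time changes.

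\begin{thm}[Ray--Knight]\label{t:RK}
At the first time $u$ at which $\beta$ hits $a_-$, the process $(\sqrt{\ell_u(a)})_{a\in I}$ is a Bessel process started from $0$. For $m>0$, at the time $u=\inf\{u':\ell_{u'}(a_-)>m\}$ it is a Bessel process started from $\sqrt m$.
\end{thm}

The first assertion is the first Ray--Knight theorem, since reflection merely erases the excursions out of $I$. The second follows by adding the independent profile accumulated after $a_-$ is hit, which is a squared Bessel process of dimension zero started from $m$. See~\cite[Chapter~XI, Theorems~1.2, 2.2 and~2.3]{RY}.

\begin{thm}[Knight; see {\cite[Chapter~V, Theorem~1.9]{RY}}]\label{t:knight}
Let $M^1,\dots,M^j$ be continuous local martingales started from $0$, with $\langle M^i\rangle_\infty=\infty$ and $\langle M^i,M^{i'}\rangle=0$ for $i\ne i'$. Then $M^i=W^i\circ\langle M^i\rangle$ for independent Brownian motions $W^1,\dots,W^j$.
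\end{thm}

We end with barrier estimates. Let $R$ be a Bessel process started from $0$. Given an integer $K\ge3$, define
\begin{equation}\label{e:defY}
v:=2-\frac{\log K}{2K}\,,\qquad Y(a):=R(a)-va\,,\qquad \cB_k:=\{Y>0\text{ on }[1,k]\}\,,
\end{equation}
and write $\bar k:=k\wedge(K-k)$. Also let
\begin{equation}
Q_k(y):=\bbP\big(Y>0\text{ on }[k,K]\,\big|\,Y(k)=y\big)\,.
\end{equation}
This is non-decreasing in $y$, because Bessel processes can be coupled monotonically in their starting points.

\begin{lem}\label{l:barrier}
Fix an integer $b\ge1$. With constants depending only on $b$, for all $w\ge0$ and all integers $K\ge3$ and $k\ge2$,
\begin{align}
\bbP(\cB_K)&\ge c\,\rme^{-2K}\,,&&\label{e:b1}\\
\bbP\big(\cB_k,\,Y(k)\ge w\big)&\le C\rme^{-2k-w}&&\text{if }k\le K\,,\label{e:b2}\\
\bbP\big(\cB_K,\,Y(k)\le w\big)&\le Cw^3\,\bar k^{-3/2}\rme^{-2K}&&\text{if }k<K\,,\label{e:b3}\\
\bbE\big[Q_{k+b}(Y(k)+w)\,;\,\cB_k\big]&\le C\rme^{3w-2K}&&\text{if }k<K-b\,.\label{e:b4}
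\end{align}
\end{lem}

The last bound says that skipping $b$ units of time, and raising the path by $w$ while doing so, gains a factor of at most $C\rme^{3w}$.

\section{Proof of Theorem~\ref{t:upper} (Upper bound)}\label{s:4}

\subsection{Two comparison lemmas}
Let $\alpha$ be a finite measure on the collection of subsets of $\rmD_N$. Denote by $\cC(\alpha)$ the probability that the sets of a Poisson process with intensity $\alpha$ cover $\rmD_N$. For $A\subseteq\rmD_N$ write
\begin{equation}
\alpha[A]:=\alpha\big(\{F:F\supseteq A\}\big)\,.
\end{equation}

\begin{lem}\label{l:replace}
If $\alpha[A]\le\alpha'[A]$ for every non-empty $A$, then $\cC(\alpha)\le\cC(\alpha')$.
\end{lem}

\begin{proof}
Add mass at the empty set so that both measures have the same total mass $M>0$. This does not change $\cC$, and the hypothesis now holds for $A=\emptyset$ too. Each process consists of a Poisson$(M)$ number of independent sets, with law $\alpha/M$ or $\alpha'/M$. Condition on this number, and change the laws of the sets from the first to the second, one set at a time. At a given step, condition on all the other sets and let $A$ be what they leave uncovered. The probability of covering $\rmD_N$ changes from $\alpha[A]/M$ to $\alpha'[A]/M$, so it does not decrease.
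\end{proof}

We identify loops and excursions with the sets of vertices of $\rmD_N$ that they visit. The excursions of $X$ from $\partial$ up to time $S_t$ form a Poisson process with intensity $t\nu$, where $\nu$ is the law of one excursion multiplied by the jump rate at $\partial$. By~\eqref{e:clock},
\begin{equation}\label{e:TC}
\bbP(T_N\le t)=\cC(t\nu)\,.
\end{equation}
An excursion that hits $x$ spends a mean time $g_x$ there. Since $\bbE L_t(x)=t$, we get
\begin{equation}\label{e:hit}
\nu[\{x\}]=1/g_x\,.
\end{equation}

\begin{lem}\label{l:loops}
If $x\in A\subseteq\rmD_N$, then $\mu[A]\le g_x\big(1+\log(\lambda g_x)\big)\,\nu[A]$.
\end{lem}

\begin{proof}
Let $p$ be the probability that the walk from $x$ returns to $x$ before it hits $\partial$, so that $\lambda g_x=1/(1-p)$. We may assume that $p>0$, as otherwise $\mu[A]=0$. A \emph{round trip} is the path up to the first return to $x$, conditioned on this event. Let $q_j$ be the probability that $j$ independent round trips together visit all of $A$, with $q_0:=1_{\{A=\{x\}\}}$. This is non-decreasing in $j$, so $q_j=d_0+\dots+d_j$ with all $d_i\ge0$.

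After its first visit to $x$, an excursion makes exactly $j$ round trips with probability $(1-p)p^j$, and given $j$ they are independent. Ignoring the rest of the excursion and using~\eqref{e:hit},
\begin{equation}\label{e:nuA}
g_x\,\nu[A]\ge\sum_{j\ge0}(1-p)p^jq_j=\sum_{i\ge0}d_i\,p^i\,.
\end{equation}

Now take a loop of length $k$ with $j\ge1$ visits to $x$, and shift it cyclically so that it starts at a uniformly chosen one of these visits. This does not change the set it visits. It maps $\mu$ to the measure that gives weight $4^{-k}/j$ to each such loop starting at $x$. Therefore
\begin{equation}\label{e:muA}
\mu[A]=\sum_{j\ge1}\frac{p^j}{j}\,q_j=\sum_{i\ge0}d_i\sum_{j\ge i\vee1}\frac{p^j}{j}\le\sum_{i\ge0}d_i\,p^i\Big(1+\sum_{l\ge1}\frac{p^l}{l}\Big)\,.
\end{equation}
The last bracket equals $1+\log(\lambda g_x)$, and the lemma follows from~\eqref{e:nuA}.
\end{proof}

\subsection{Trading loops for excursions}
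Define the absolute constant $\kappa:=-\log\bbP(2\Gamma_x\le1)$, and set
\begin{equation}
g:=\max_{x\in\rmD_N}g_x\,,\qquad s:=g\Big(\tfrac12\log(\lambda g)+\tfrac12+\kappa\Big)\,.
\end{equation}

\begin{prop}\label{p:compare}
For every $t\ge0$,
\begin{equation}
\bbP(T_N\le t+s)\ge\bbP\Big(\min_{x\in\rmD_N}\big|h(x)+\sqrt{2t}\big|>1\Big)\,.
\end{equation}
\end{prop}

\begin{proof}
Take the walk independent of the variables in Theorem~\ref{t:lejan}. By that theorem and Theorem~\ref{t:iso}, the field
\begin{equation}
\Phi(x):=2L_t(x)+2\Gamma_x+2\sum_{i=1}^{V_x}\cE_{x,i}
\end{equation}
has the law of $(h+\sqrt{2t})^2$. If $\min\Phi>1$, then every vertex lies on an excursion, lies on a loop, or belongs to the set $\{x:2\Gamma_x>1\}$. The latter set is distributed as the union of a Poisson process whose intensity $\eta$ gives mass $\kappa$ to each singleton. Hence
\begin{equation}
\bbP(\min\Phi>1)\le\cC\big(t\nu+\tfrac12\mu+\eta\big)\,.
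\end{equation}
For non-empty $A$ we have $\eta[A]\le\kappa g\,\nu[A]$, by~\eqref{e:hit} if $A$ is a singleton and trivially otherwise. Together with Lemma~\ref{l:loops}, this gives $(\frac12\mu+\eta)[A]\le s\,\nu[A]$. By Lemma~\ref{l:replace} the last display is at most $\cC((t+s)\nu)$, which is $\bbP(T_N\le t+s)$ by~\eqref{e:TC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Lemma~\ref{l:green} gives $g\le n+c_0$, so $s\le\frac12n\log n+Cn$. For $z\ge0$, choose $t$ with $\sqrt{2t}=m_n+z+1$. Then
\begin{equation}
\sqrt{2(t+s)}\le\sqrt{2t}+\frac{s}{m_n}\le m_n+\tfrac14\log n+z+C=\gamma_n+z+C\,.
\end{equation}
By Proposition~\ref{p:compare} and the symmetry of $h$,
\begin{equation}
\bbP\big(\sqrt{2T_N}>\gamma_n+z+C\big)\le\bbP(\max h\ge m_n+z)\,,
\end{equation}
and Lemma~\ref{l:max} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:lower} (Lower bound)}\label{s:5}

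\subsection{A Bessel process for each vertex}
For $x\in\Lambda$ let $f_x:=g_x-G(x,\cdot)$, extended linearly to the cable graph. It takes values in $[0,g_x]$, with $f_x(x)=0$ and $f_x(\partial)=g_x$. On $\rmD_N$ we have $\Delta f_x=1_x$. Since the values of $\Delta f_x$ on $\wh\rmD_N$ sum to zero, $\Delta f_x(\partial)=-1$. By~\eqref{e:ito},
\begin{equation}\label{e:xi}
\xi^x_u:=f_x(\wt X_u)=g_x+M^x_u+\wt L_u(x)-\wt L_u(\partial)
\end{equation}
for a continuous local martingale $M^x$ started from $0$. Let $\ell^x_u(a)$, $a\in[0,g_x]$, be the continuous occupation density of $\xi^x$ with respect to $\rmd\langle M^x\rangle$. Let $\sigma_x\le\tau_x$ be the first time at which $\xi^x=0$, and define
\begin{equation}
R_x(a):=\sqrt{\ell^x_{\sigma_x}(a)}\,,\qquad a\in[0,g_x]\,.
\end{equation}
For an interval $I=[a_-,a_+]\subseteq[0,g_x]$ with $a_-<a_+$, put
\begin{equation}
M^{x,I}_u:=\int_0^u1_{\{a_-<\xi^x<a_+\}}\,\rmd M^x\,.
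\end{equation}

\begin{lem}\label{l:profiles}
For $x\in\Lambda$ and $I$ as above, the following hold.
\begin{enumerate}
\item $R_x$ is a Bessel process started from $0$, and $R_x(g_x)\le\sqrt{2T_N}$.
\item There is a reflected Brownian motion $\beta^{x,I}$ in $I$, started at $a_+$, such that
\begin{equation}
(\xi^x\vee a_-)\wedge a_+=\beta^{x,I}\circ\langle M^{x,I}\rangle\,.
\end{equation}
Its local times at time $\langle M^{x,I}\rangle_u$ are $(\ell^x_u(a))_{a\in I}$. In particular, the restriction of $R_x$ to $[0,k]$ is a function of $\beta^{x,[0,k]}$.
\item If finitely many pairs $(x,I)$ have pairwise disjoint regions $\{a_-<f_x<a_+\}$, then the corresponding processes $\beta^{x,I}$ are independent.
\end{enumerate}
\end{lem}

\begin{proof}
By recurrence, $\xi^x$ crosses $I$ infinitely often. Each crossing changes both $M^x$ and $M^{x,I}$ by $\pm(a_+-a_-)$. So neither martingale converges, and both have brackets tending to infinity. Each is thus a time change of a Brownian motion.

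Equation~\eqref{e:xi} is Skorokhod's equation on $[0,g_x]$ driven by $M^x$. Hence $\xi^x$ is a reflected Brownian motion run on the clock $\langle M^x\rangle$, and comparison with~\eqref{e:skor} gives $\ell^x_u(g_x)=2\wt L_u(\partial)$. The first part now follows from Theorem~\ref{t:RK} and~\eqref{e:Tmax}.

By Tanaka's formula,
\begin{equation}
(\xi^x_u\vee a_-)\wedge a_+=a_++M^{x,I}_u+\tfrac12\ell^x_u(a_-)-\tfrac12\ell^x_u(a_+)\,.
\end{equation}
This is Skorokhod's equation on $I$ driven by $M^{x,I}=W^{x,I}\circ\langle M^{x,I}\rangle$, where $W^{x,I}$ is a Brownian motion. Let $\beta^{x,I}$ be the solution driven by $W^{x,I}$. The second part follows by uniqueness and the occupation times formula. Note that when $I=[0,k]$, the time $\langle M^{x,I}\rangle_{\sigma_x}$ is the first time at which $\beta^{x,I}$ hits $0$.

For disjoint regions, the indicators that define the martingales $M^{x,I}$ have product zero, so the cross brackets vanish. By Theorem~\ref{t:knight} the $W^{x,I}$ are independent, and then so are the $\beta^{x,I}$.
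\end{proof}

To locate these regions, draw the edges of the cable graph as unit segments in the plane, and put $c_1:=2c_0+1$. By Lemma~\ref{l:green} and linear interpolation, for $x\in\Lambda$ and every point $z\ne\partial$ of the cable graph,
\begin{equation}\label{e:flog}
\big|f_x(z)-\log(1+\|x-z\|)\big|\le c_1\,,\qquad|g_x-n|\le c_1\,.
\end{equation}
Set $b:=2c_1+3$, and for $x,y\in\Lambda$ define
\begin{equation}
k(x,y):=\big\lfloor\log(1+\|x-y\|)\big\rfloor-c_1-1\,.
\end{equation}
We claim that, with $k=k(x,y)$ and $z\ne\partial$,
\begin{equation}\label{e:sep}
f_y(z)<k\quad\Longrightarrow\quad k<f_x(z)<k+b\,.
\end{equation}
Indeed, let $d:=\log(1+\|x-y\|)$. If $f_y(z)<k$, then $\|y-z\|<\rme^{d-1}$ by~\eqref{e:flog}. Hence $\rme^{d-1}<1+\|x-z\|<\rme^{d+1}$, and a second use of~\eqref{e:flog} gives the claim.

\subsection{Good vertices}
Fix an integer $r>c_1$ and let $K:=\lfloor n\rfloor-r$. Then
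\begin{equation}\label{e:gK}
0<g_x-K\le2r\qquad\text{for all }x\in\Lambda\,.
\end{equation}
In what follows $N$ is large depending on $r$, but no constant depends on $r$. We use the notation~\eqref{e:defY}, writing $Y_x$ and $\cB^x_k$ when $R=R_x$. Given an integer $J>b+1$, let $\cG_x$ be the event that $\cB^x_K$ occurs and that, for all integers $k\in[J,K-J]$,
\begin{equation}\label{e:good}
Y_x(k)\ge\bar k^{1/8}\qquad\text{and}\qquad Y_x(k+b)\le Y_x(k)+\log\bar k\,.
\end{equation}
This event depends only on the restriction of $R_x$ to $[0,K]$.

\begin{lem}\label{l:one}
If $J$ is a sufficiently large constant, then $\bbP(\cG_x)\asymp\rme^{-2K}$ for all $x\in\Lambda$.
\end{lem}

\begin{proof}
The upper bound is~\eqref{e:b2} with $k=K$ and $w=0$. For the lower bound, drop the index $x$ and fix $k\in[J,K-J]$. By~\eqref{e:b3}, the probability that $\cB_K$ occurs and the first condition in~\eqref{e:good} fails is at most $C\bar k^{-9/8}\rme^{-2K}$.

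Since $R$ is the modulus of a planar Brownian motion, the conditional probability of $\{Y(k+b)-Y(k)>i\}$ given the path up to time $k$ is at most $\rme^{-i^2/(2b)}$. Split according to the integer $i$ for which $Y(k+b)-Y(k)\in(i,i+1]$. By the Markov property, the monotonicity of $Q_{k+b}$ and~\eqref{e:b4}, the probability that $\cB_K$ occurs and the second condition fails is at most
\begin{equation}
\sum_{i\ge\lfloor\log\bar k\rfloor}\rme^{-i^2/(2b)}\,\bbE\big[Q_{k+b}(Y(k)+i+1)\,;\,\cB_k\big]\le C\bar k^{-2}\rme^{-2K}\,.
\end{equation}
Summing over $k$ yields $\bbP(\cB_K\setminus\cG)\le CJ^{-1/8}\rme^{-2K}$, with $C$ independent of $J$. Now use~\eqref{e:b1}.
\end{proof}

We fix such a $J$ from now on.

\begin{lem}\label{l:two}
If $x,y\in\Lambda$ and $k(x,y)\ge K$, then $\cG_x$ and $\cG_y$ are independent. Moreover, for every $x\in\Lambda$,
\begin{equation}\label{e:two}
\sum_{y\in\Lambda:\ k(x,y)<K}\bbP(\cG_x\cap\cG_y)\le C\rme^{-2K}\,.
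\end{equation}
\end{lem}

\begin{proof}
Write $k=k(x,y)$. If $k\ge K$, then $\{0<f_x<K\}$ and $\{0<f_y<K\}$ are disjoint by~\eqref{e:sep} and~\eqref{e:gK}. The first claim thus follows from Lemma~\ref{l:profiles}.

There are at most $C$ vertices $y$ with $k<J$, and each contributes at most $\bbP(\cG_x)\le C\rme^{-2K}$ to the sum. There are at most $C\rme^{2K}$ vertices $y$ with $K-J<k<K$. For these, $\cB^x_k$ and $\cB^y_k$ are independent, so by~\eqref{e:b2} each contributes at most $C\rme^{-4k}\le C\rme^{-4K}$.

It remains to treat $J\le k\le K-J$. By~\eqref{e:sep} and Lemma~\ref{l:profiles}, the three processes
\begin{equation}\label{e:three}
\beta^{y,[0,k]}\,,\qquad\beta^{x,[0,k]}\,,\qquad\beta^{x,[k+b,K]}
\end{equation}
are independent. For $m>0$, let $(\Psi_m(a))_{a\in[k+b,K]}$ be the square roots of the local times of the third process, taken when its local time at $k+b$ first exceeds $m^2$. By Theorem~\ref{t:RK}, $\Psi_m$ is a Bessel process started from $m$. Local times increase with time, so the second part of Lemma~\ref{l:profiles} gives
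\begin{equation}\label{e:mono}
R_x(k+b)\le m\quad\Longrightarrow\quad R_x\le\Psi_m\ \text{ on }[k+b,K]\,.
\end{equation}
Take $m:=v(k+b)+Y_x(k)+\log\bar k$, which is a function of the second process in~\eqref{e:three}. On $\cG_x$ we have $R_x(k+b)\le m$. Therefore $\cG_x\cap\cG_y$ is contained in
\begin{equation}
\Big(\cB^y_k\cap\big\{Y_y(k)\ge\bar k^{1/8}\big\}\Big)\cap\Big(\cB^x_k\cap\big\{\Psi_m(a)>va\text{ for all }a\in[k+b,K]\big\}\Big)\,.
\end{equation}
The first bracket depends on the first process in~\eqref{e:three}, and the second bracket on the other two. By~\eqref{e:b2} and~\eqref{e:b4},
\begin{equation}
\begin{split}
\bbP(\cG_x\cap\cG_y)&\le\bbP\big(\cB_k,\,Y(k)\ge\bar k^{1/8}\big)\;\bbE\big[Q_{k+b}(Y(k)+\log\bar k)\,;\,\cB_k\big]\\
&\le C\,\bar k^3\,\rme^{-\bar k^{1/8}}\,\rme^{-2k-2K}\,.
\end{split}
\end{equation}
At most $C\rme^{2k}$ vertices $y$ have $k(x,y)=k$, and $\sum_{j\ge1}j^3\rme^{-j^{1/8}}<\infty$. This proves~\eqref{e:two}.
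\end{proof}

\subsection{The second moment argument}
\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $Z:=\sum_{x\in\Lambda}1_{\cG_x}$. By Lemmas~\ref{l:one} and~\ref{l:two},
\begin{equation}
\bbE Z\asymp|\Lambda|\,\rme^{-2K}\asymp\rme^{2r}\,,\qquad\Var Z\le C|\Lambda|\,\rme^{-2K}\le C\,\bbE Z\,.
\end{equation}
Chebyshev's inequality gives $\bbP(Z\le\frac12\bbE Z)\le C\rme^{-2r}$.

Let $Z'$ count the vertices $x\in\Lambda$ for which $\cG_x$ occurs and $R_x(g_x)<R_x(K)-r$. A Bessel process has positive drift. So, given $R_x$ on $[0,K]$, the increment $R_x(g_x)-R_x(K)$ dominates a centered Gaussian variable of variance $g_x-K\le2r$. Hence $\bbE Z'\le\rme^{-r/4}\,\bbE Z$, and Markov's inequality gives $\bbP(Z'\ge\frac12\bbE Z)\le2\rme^{-r/4}$.

Thus $Z>Z'$ with probability at least $1-C\rme^{-r/4}$. In that case, some $x\in\Lambda$ satisfies
\begin{equation}
\sqrt{2T_N}\ge R_x(g_x)\ge R_x(K)-r>vK-r=2K-\tfrac12\log K-r\ge\gamma_n-3r-2\,.
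\end{equation}
For large $z$, take $r=\lfloor(z-2)/3\rfloor$. For bounded $z$ the claim holds by increasing $C$.
\end{proof}

\section{Proof of Proposition~\ref{p:time} (Time reparametrization)}\label{s:6}
\begin{proof}[Proof of Proposition~\ref{p:time}]
We have $S_t=t+\sum_{x\in\rmD_N}L_t(x)$, so $\bbE S_t=t|\wh\rmD_N|$. Sum the identity of Theorem~\ref{t:iso} over $\rmD_N$ and take variances. Since $\sum_xh(x)$ and $\sum_xh(x)^2$ are uncorrelated, this gives
\begin{equation}
\Var S_t=2t\sum_{x,y\in\rmD_N}G(x,y)\le CtN^4\le Ct\,|\wh\rmD_N|^2\,,
\end{equation}
where the first inequality follows from Lemma~\ref{l:green}. It remains to apply Chebyshev's inequality together with $|\sqrt a-\sqrt t|\le|a-t|/\sqrt t$.
\end{proof}

\appendix
\section{Appendix: Proofs of preliminary statements}\label{s:A}

\subsection{Random walk and free field preliminaries}
\begin{proof}[Proof of Lemma~\ref{l:green}]
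Let $\mathfrak a$ be $\pi/2$ times the potential kernel of simple random walk on $\bbZ^2$. By~\cite[Theorem~4.4.4 and Proposition~4.6.2]{LL}, we have $\mathfrak a(x)=\log(1+\|x\|)+O(1)$ and
\begin{equation}
G(x,y)=\bbE\,\mathfrak a(H_y-x)-\mathfrak a(y-x)\,,
\end{equation}
where $H_y$ is the point at which the walk on $\bbZ^2$ started from $y$ first hits $\partial\rmD_N$. Always $\|H_y-x\|\le CN$, and $\|H_y-x\|\ge\rho N$ if $x\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:max}]
Place $\rmD_N$ in the interior of a box whose side is a power of two and of order $N$, and let $h'$ be the DGFF in this box. By the Gibbs--Markov property, on $\rmD_N$ we may write $h'=h+\varphi$, with $\varphi$ a centered Gaussian field independent of $h$. At the point where $h$ is maximal, $\varphi\ge0$ with conditional probability at least $\frac12$. Hence $\bbP(\max h\ge a)\le2\,\bbP(\max h'\ge a)$ for every $a$, and the claim follows from~\cite{BZ12}.
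\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lejan}]
Let $P$ be the transition matrix of the discrete time walk killed outside $\rmD_N$, so that $G^{-1}=\lambda(I-P)$. Given $\theta\in[0,\infty)^{\rmD_N}$, let $\Theta$ be the diagonal matrix with entries $\lambda/(\lambda+\theta_x)$. Then
\begin{equation}
\sum_\omega\mu(\omega)\prod_{i<k}\Theta_{\omega_i\omega_i}=\sum_{k\ge1}\frac1k\operatorname{tr}(\Theta P)^k=-\log\det(I-\Theta P)\,.
\end{equation}
By the exponential formula for Poisson processes, the Laplace transform of the field at $\theta$ is
\begin{equation}
\bigg(\frac{\det\Theta\,\det(I-P)}{\det(I-\Theta P)}\bigg)^{1/2}=\bigg(\frac{\det G^{-1}}{\det(G^{-1}+\operatorname{diag}\theta)}\bigg)^{1/2}\,.
\end{equation}
This is the Laplace transform of $\frac12h^2$.
\end{proof}

\subsection{Barrier estimates}
\begin{proof}[Proof of Lemma~\ref{l:barrier}]
Brownian motion killed at $0$ has the transition density
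\begin{equation}
p_t(y,z)=(2\pi t)^{-1/2}\rme^{-(y-z)^2/(2t)}\big(1-\rme^{-2yz/t}\big)\,,\qquad y,z>0\,.
\end{equation}
From this formula, for $w\ge0$,
\begin{equation}\label{e:pt}
p_t(y,z)\le yz\,t^{-3/2}\,,\qquad p_t(y,z)\le p_t(y+w,z+w)\,,
\end{equation}
and $p_t(y,z)\ge ct^{-3/2}$ when $y,z\in[1,2]$ and $t\ge1$.

The process $R$ solves $\rmd R=\rmd W+\rmd a/(2R)$. By Girsanov's theorem and It\^o's formula, its law on $[s,t]$ given $R(s)>0$ has, on positive paths, the density
\begin{equation}
\sqrt{R(t)/R(s)}\,\exp\Big(\frac18\int_s^t\frac{\rmd a}{R(a)^2}\Big)
\end{equation}
with respect to Brownian motion. Note that $\frac32\le v\le2$. So if $s\ge1$ and $Y>0$ on $[s,t]$, the exponential lies in $[1,\rme^{1/8}]$. Removing the drift $v$ by the Cameron--Martin formula, we obtain for $1\le s<t$ and $y,z>0$,
\begin{equation}\label{e:kernel}
\bbP\big(Y>0\text{ on }[s,t],\,Y(t)\in\rmd z\,\big|\,Y(s)=y\big)\asymp\frac{\psi_t(z)}{\psi_s(y)}\,p_{t-s}(y,z)\,\rmd z\,,
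\end{equation}
where $\psi_t(z):=\sqrt{vt+z}\;\rme^{-v^2t/2-vz}$. The density of $Y(1)$ is $\psi_1(y)\phi(y)$, with $\phi(y):=\sqrt{v+y}\,\rme^{-y^2/2}$. Hence, for $k\ge2$,
\begin{equation}\label{e:dens}
\bbP\big(\cB_k,\,Y(k)\in\rmd z\big)\asymp\psi_k(z)\int_0^\infty\phi(y)\,p_{k-1}(y,z)\,\rmd y\;\rmd z\,.
\end{equation}

By the choice of $v$, we have $\rme^{-v^2k/2}\asymp K^{k/K}\rme^{-2k}$ for $2\le k\le K$. Also $K^{k/K}\le Ck$, since $(\log a)/a$ decreases for $a\ge\rme$. Consequently,
\begin{equation}\label{e:psi}
\int_w^\infty z\,\psi_k(z)\,\rmd z\le Ck^{3/2}\rme^{-2k-w}\,,\qquad\min_{z\in[1,2]}\psi_K(z)\ge cK^{3/2}\rme^{-2K}\,.
\end{equation}
Inserting~\eqref{e:psi} and the bounds on $p_t$ into~\eqref{e:dens} gives~\eqref{e:b1} and~\eqref{e:b2}.

By the Markov property, \eqref{e:kernel} and~\eqref{e:dens}, the left-hand side of~\eqref{e:b3} is at most
\begin{equation}
C\int_0^\infty\!\!\int_0^\infty\phi(y)\,\psi_K(z)\int_0^wp_{k-1}(y,u)\,p_{K-k}(u,z)\,\rmd u\,\rmd y\,\rmd z\,.
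\end{equation}
By~\eqref{e:pt} and $(k-1)(K-k)\ge\bar kK/4$, the inner integral is at most $Cyz\,w^3(\bar kK)^{-3/2}$. Then~\eqref{e:psi} gives~\eqref{e:b3}.

In the same way, and using $\psi_k(u)/\psi_{k+b}(u+w)\le\rme^{2b+2w}$, the left-hand side of~\eqref{e:b4} is at most
\begin{equation}
C\rme^{2w}\int_0^\infty\!\!\int_0^\infty\phi(y)\,\psi_K(z)\int_0^\infty p_{k-1}(y,u)\,p_{K-k-b}(u+w,z)\,\rmd u\,\rmd y\,\rmd z\,.
\end{equation}
Bound $p_{k-1}(y,u)$ by $p_{k-1}(y+w,u+w)$. By the Chapman--Kolmogorov equation, the inner integral is then at most
\begin{equation}
p_{K-1-b}(y+w,z)\le C\rme^{w}(1+y)\,z\,K^{-3/2}\,.
\end{equation}
A last use of~\eqref{e:psi} gives~\eqref{e:b4}.
\end{proof}

\end{document}
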